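\documentclass[11pt]{amsart}

\usepackage{amssymb,amscd,amsmath}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\op}{{\text{\rm\O}}}
\newcommand{\SC}{\mathrm{SC}_2}
\newcommand{\hSC}{\widehat{\mathrm{SC}}_2}
\newcommand{\La}{\Lambda}
\newcommand{\gf}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\as}{\mathbf{assoc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bul}{\bullet}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}

\title[A short proof of the Swiss Cheese Deligne conjecture]
{A Short Proof of the Swiss Cheese Version of Deligne's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

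\begin{abstract}
Dolgushev, Tamarkin and Tsygan proved that the operad of natural operations on an associative algebra and its Hochschild cochains is a model for the singular chains of the Swiss Cheese operad. We give an elementary proof. Natural operations are words, and we define when a word is compatible with a configuration of discs. The compatible pairs form an operad, and its two projections give the required quasi-isomorphisms. The proof consists of a straight-line homotopy, an induction which erases one letter, and excision.
\end{abstract}

\maketitle

\noindent
{\it 2020 MSC: 18M75, 16E40.}

\tableofcontents

\section{Introduction}

Deligne's conjecture explains the Gerstenhaber algebra structure \cite{Ger} on the Hochschild cohomology $HH^\bul(A,A)$ of an associative algebra $A$ by an action of the chains of the little discs operad on the Hochschild complex $C^\bul(A,A)$. It now has many proofs; see, for instance, \cite{BB}, \cite{BF}, \cite{CW}, \cite{KS}, \cite{MS1}, \cite{Tam}. M.~Kontsevich \cite{Kon} proposed to extend this action to the pair $(C^\bul(A,A),A)$, replacing the little discs by the 2-colored Swiss Cheese operad $\SC$ of A.~Voronov \cite{Vor}.

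On the level of homology the extension is easy. By \cite{Vor}, an algebra over $H_*(\SC)$ amounts to a Gerstenhaber algebra $V_1$ and an associative algebra $V_2$ over the commutative algebra underlying $V_1$. Since $HH^0(A,A)$ is the center of $A$, we have the following observation of \cite{DTT}.

\begin{Proposition}\label{HH}
The pair $(HH^\bul(A,A),A)$ is an $H_*(\SC)$-algebra with respect to the cup product, the Gerstenhaber bracket, the product of $A$, and the module structure in which $HH^0(A,A)$ acts on $A$ by multiplication and $HH^{>0}(A,A)$ acts by zero.
\end{Proposition}

On the level of cochains, the pair $(C^\bul(A,A),A)$ is an algebra over a 2-colored DG operad $\La$ of natural operations, whose definition we recall in Section \ref{sec-op}. Our purpose is to give a short proof of the theorem of V.~Dolgushev, D.~Tamarkin and B.~Tsygan \cite[Theorem 1.2]{DTT}.

\begin{Theorem}\label{main}
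Over any field, the 2-colored DG operads $\La$ and $C_*(\SC)$ are quasi-isomorphic. The resulting action of $H_*(\SC)$ on $(HH^\bul(A,A),A)$ is that of Proposition \ref{HH}.
\end{Theorem}

Here is the idea. A natural operation is a formula in which cochains are substituted into one another and multiplied. Call a formula and a configuration of discs compatible if two rules are observed: what is substituted into a cochain lies below it, and discs which lie side by side come in the order in which they are written. Compatible pairs form an operad $\cE$. The configurations compatible with a given formula form an open contractible set, and the formulas compatible with a given configuration span a complex with the homology of a point. It follows that the two projections of $\cE$ induce quasi-isomorphisms
$$
\La \longleftarrow |C_*(\cE)| \longrightarrow C_*(\SC)\,.
$$
Apart from the definitions, we use only the normalization of (co)simplicial vector spaces \cite[Chapter 8]{Wei} and the basic properties of singular homology.

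\subsection{Remarks on earlier work}
The proof in \cite{DTT} builds a contractible 2-operad, following \cite{Tam}, and passes to a reduced suboperad and a cofibrant resolution. It then computes the symmetrization by means of Fox--Neuwirth cells and applies M.~Batanin's theorem \cite{Bat}.

The closest later work is that of A.~Quesney \cite{Que}, which extends the method of \cite{Ber} and \cite{BB} to Swiss Cheese operads of all dimensions. There a relative lattice path operad and the Swiss Cheese operad are each compared with a third model, a poset operad of complete graphs, through cellular decompositions and homotopy colimits. F.~De Leger \cite{DL} builds on this model to treat algebras over little discs of any dimension. For the cochain part alone, R.~Campos and T.~Willwacher \cite{CW} have a short argument, which rests on their theorem on operadic torsors and on an action of braces on semi-algebraic chains of compactified configuration spaces. The proof below needs no third model, compactification, homotopy colimit, cofibrancy condition or recognition theorem. We do not discuss the universal property also conjectured in \cite{Kon}, which is not a part of Theorem \ref{main}; for this see \cite{BS} and \cite{Tho}.

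Several of our ingredients are borrowed. The description of operations by words and the condensation procedure come from \cite{MS1}, \cite{MS2}, \cite{BB} and \cite{DTT}. Our compatibility conditions are a version for discs of the conditions which define the spaces $X_\sigma$ of configurations of points in \cite{DTT}. Those spaces, shown there to be contractible, go back to M.~Kontsevich and Y.~Soibelman \cite{KS}, and the idea of recording the relative positions of all pairs is that of C.~Berger \cite{Ber}. Erasing a letter is a familiar device for surjections and cacti \cite{MS1}, \cite{Kau}. Other operads of pairs serve to compare operads in \cite{Hep} and \cite{BM}, and the study of a relation through its two projections goes back to C.~H.~Dowker \cite{Dow}. What we have not seen elsewhere is the use of the relation between words and discs as an operad in its own right, which reduces the whole theorem to Propositions \ref{prop-X} and \ref{prop-L}.

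\medskip
\noindent
{\bf Notation and conventions.}
The ground field $\gf$ is arbitrary, $A$ is unital, and $C^\bul(A,A)$ is the normalized Hochschild complex. Complexes are graded homologically, so that an $n$-cochain has degree $-n$. We write $C_*$ for normalized singular chains with coefficients in $\gf$, and $\ve$ for augmentations. The shuffle map makes the chains of a topological operad into a DG operad; unnormalized chains give a quasi-isomorphic one. The terms of a {\it subsequence} of a word need not be adjacent. We repeatedly use the fact that a map of finitely filtered complexes is a quasi-isomorphism if its associated graded map is.

\subsection{Organization of the paper}
Section \ref{sec-op} describes natural operations by words and defines $\La$. In Section \ref{sec-link} we introduce the operad $\cE$ and state the comparison result, Theorem \ref{compare}. It is proved in Section \ref{sec-proof1}. In Section \ref{sec-proof2} we identify the action on homology.

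\section{The operad $\op$ of natural operations and its condensation}\label{sec-op}

Following \cite{DTT}, let $\op$ be the operad in sets, with colors $\nat\sqcup\{\fa\}$, which governs the following structure: a nonsymmetric operad $\{C(n)\}_{n\ge 0}$, a map to it from the nonsymmetric operad $\as$ of unital monoids, and a $C$-algebra $A$. Here $C(n)$ has color $n$ and $A$ has color $\fa$. The main example is an associative algebra $A$ with $C_A(n)=\hom(A^{\otimes n},A)$.

An input $i$ of an operation is {\it closed} if it has a color $n_i\in\nat$, and {\it open} if it has color $\fa$. An operation with output in $\nat$ has no open inputs.

\subsection{The operad $\op$ in terms of words}
We use the inputs of an operation as letters. Words may also contain bars $|$, which do not count as letters.

\begin{Lemma}\label{words}
The operations of $\op$ with given inputs and output are in bijection with the words in which

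--- a closed input $i$ occurs $n_i+1$ times and an open input occurs once;

--- there are $n$ bars if the output is $n\in\nat$, and none if it is $\fa$;

--- there is no subsequence $ijij$ with distinct letters $i,j$.

\noindent
To compose $v=v_0|v_1|\cdots|v_{n_s}$ into a closed input $s$ of $u$, one replaces the successive occurrences of $s$ in $u$ by $v_0,\dots,v_{n_s}$. To compose $v$ into an open input $s$, one replaces $s$ by $v$.
\end{Lemma}

\begin{proof}
Define recursively an {\it expression} to be a finite, possibly empty, string of factors, where a factor is either a variable or a symbol $P_i(e_1,\dots,e_{n_i})$ whose arguments are expressions. Consider the expressions in which each $P_i$ and each variable occurs once. For output $\fa$ the variables are the open inputs, in any order. For output $n$ they are $b_1,\dots,b_n$, in this order.

These expressions form a colored operad under substitution. It is generated by
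$$
P_1(b_1,\dots,P_2(b_{p+1},\dots,b_q),\dots,b_n),\qquad b_1\cdots b_n,\qquad P_1(a_1,\dots,a_n),
$$
where $a_1,\dots,a_n$ are open inputs. These generators satisfy the axioms for the compositions of $C$, the map $\as\to C$ and the action on $A$, so $\op$ maps onto the operad of expressions. Conversely, an expression defines an operation of $\op$ if a string of $m$ factors is read as the product given by $\as(m)$. By the same axioms this respects substitution. The two maps match the generators, hence are mutually inverse.

Now write $P_i(e_1,\dots,e_m)$ as $i\,e_1\,i\cdots i\,e_m\,i$ (a single $i$ if $m=0$), and write each $b_r$ as a bar. We get a word of the stated kind, and substitution becomes the stated rule. Every such word comes from exactly one expression, by induction on its length. Indeed, an initial bar or open letter must be the first factor. A word beginning with a closed letter $i$ is cut by the occurrences of $i$ as $i\,e_1\,i\cdots i\,e_m\,i\,e'$. No letter occurs in two of the pieces, because $ijij$ is forbidden, and so the induction applies to each piece.
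\end{proof}

\noindent
{\bf Example.} The operation $P_1\bigl(b_1,\,P_2(b_2)\,b_3\bigr)$ is the word $1|12|2|1$.

\medskip
A unary operation from $m$ to $n$ distributes $m+1$ copies of a letter among the $n+1$ spaces cut out by the bars. So these operations form the simplicial category $\Delta$, and $\op$ is simplicial in each closed input and cosimplicial in an output from $\nat$. A face erases one occurrence of a repeated letter, a degeneracy doubles one occurrence of a closed letter, and a codegeneracy erases a bar.

\subsection{Condensation: the DG operad $\La$}
Let $\cS^n$ be the normalized chain complex of the simplicial $n$-simplex. Let $\cP$ be any DG operad with colors $\nat\sqcup\{\fa\}$, with no operations from open inputs to outputs in $\nat$, and equipped with a functor $[n]\mapsto n$ from $\Delta$ to its unary cycles of degree $0$. For $k$ closed inputs, $N$ open inputs and an output color $t$, put
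$$
\cP^t(k,N)=\cP(\bul,\dots,\bul,\fa,\dots,\fa\,;t)\otimes_{\Delta^k}(\cS^\bul\otimes\dots\otimes\cS^\bul)\,.
$$
This is the total normalized complex: we divide by degeneracies and add the alternating sums of faces to the differential. The {\it condensation} of $\cP$ is the 2-colored DG operad $|\cP|$ whose components with closed and open output are, respectively,
$$
|\cP|(k)=\hom_\Delta\bigl(\cS^\bul,\cP^\bul(k,0)\bigr),\qquad |\cP|(k,N)=\cP^{\fa}(k,N)\,.
$$
If $g\in|\cP|(l)$ and $g(s_i)=\sum p'\otimes s'_1\cdots s'_l$, then, with Koszul signs,
\begin{equation}\label{comp}
(p\otimes s_1\cdots s_k)\circ_i g=\sum\pm\,(p\circ_i p')\otimes s_1\cdots s_{i-1}\,s'_1\cdots s'_l\,s_{i+1}\cdots s_k\,.
\end{equation}
To compose $g$ into $f\in|\cP|(k)$ one applies (\ref{comp}) to the values of $f$. At an open input one composes in $\cP$ and concatenates the tensor factors. The construction is functorial for maps of operads which respect the functors from $\Delta$.

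By definition \cite[Section 2]{DTT},
$$
\La=|\gf[\op]|\,.
$$
It acts on $C^\bul(A,A)=\hom_\Delta(\cS^\bul,C_A(\bul))$ and $A$. A word acts, up to sign, by the corresponding expression.

For a cosimplicial complex $M^\bul$, let $\overline M{}^n\subset M^n$ be the common kernel of the codegeneracies; it is a natural direct summand. Evaluation on the top simplices identifies $\hom_\Delta(\cS^\bul,M^\bul)$ with the product total complex $\prod_{n\ge0}\overline M{}^n$, in which the degrees of the $n$-th factor are lowered by $n$. We denote by $f_n$ the $n$-th component of an element $f$.

\begin{Lemma}\label{tot}
The functor $\hom_\Delta(\cS^\bul,-)$ takes levelwise quasi-isomorphisms to quasi-isomorphisms.
\end{Lemma}

\begin{proof}
Passing to the cone, assume that all $M^n$, hence all $\overline M{}^n$, are acyclic. The first nonzero component $f_n$ of a cycle $f$ is a cycle in $\overline M{}^n$. So we can remove it by subtracting the total boundary of some $g_n\in\overline M{}^n$. Continuing in this way we obtain an element $(g_n,g_{n+1},\dots)$ of the product with boundary $f$.
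\end{proof}

\section{Linking $\op$ with the Swiss Cheese operad: the operad $\cE$}\label{sec-link}

\subsection{Review of the operad $\SC$}
A point of $\SC(k)$ is a family of $k$ disjoint closed discs in the closed unit disc. A point of $\SC(k,N)$ is a family of $k$ closed discs and $N$ closed upper half-discs centered on the horizontal axis, all disjoint and contained in the closed upper unit half-disc. Discs are the closed inputs and half-discs are the open ones. Composition inserts a configuration into a disc or half-disc by a dilation and a translation.

\medskip
\noindent
{\bf Remark.} Other conventions on tangency give equivalent operads, as one sees by shrinking the radii. We allow all $k,N\ge0$. If one prefers to omit the nullary operations, or the spaces $\SC(k,0)$ as in \cite{Vor}, one omits the same components from all the operads below.

\medskip
We refer to the discs and half-discs $c_i$ of a configuration $c$ as {\it holes}. The hole $c_i$ has center $(x_i,y_i)$ and radius $r_i$, with $y_i=0$ for a half-disc. We say that

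--- $c_i$ is {\it below} $c_j$ if every point of $c_i$ is strictly lower than every point of $c_j$;

--- $c_i$ and $c_j$ are {\it level} if some horizontal line meets both;

--- $c_i$ is {\it to the left of} $c_j$ if they are level and $x_i<x_j$.

\noindent
A horizontal chord of $c_i$ has its midpoint at abscissa $x_i$. Hence level holes have $x_i\ne x_j$, and every horizontal line meeting both meets the left one first. For any two holes, either one is below the other or one is to the left of the other.

\subsection{Compatible pairs}

\begin{Definition}
A word $w$ and a configuration $c$, with the same inputs and the same type of output, are {\rm compatible} if for all distinct inputs $i,j$:
\begin{enumerate}
\item[{\bf C1}] if $w$ has the subsequence $jij$, then $c_i$ is below $c_j$;
\item[{\bf C2}] if $c_i$ is to the left of $c_j$, then $w$ has no subsequence $ji$.
\end{enumerate}
\end{Definition}

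\noindent
{\bf Example.} Take two discs and the words $12$, $21$, $121$, $212$. If $c_1$ is to the left of $c_2$, only $12$ is compatible with $c$. If $c_2$ is below $c_1$, the compatible words are $121$ and its two faces $12$ and $21$. We get a point in the first case and a segment in the second.

\medskip
Let $\hSC$ be $\SC$ regarded as an operad with colors $\nat\sqcup\{\fa\}$, each $n\in\nat$ being a copy of the closed color. Give $\op$ the discrete topology.

\begin{Lemma}\label{suboperad}
The compatible pairs form a suboperad $\cE\subset\op\times\hSC$.
\end{Lemma}

\begin{proof}
The conditions are invariant under relabeling and are vacuous for unary operations. Let $(w,e)$ be obtained by composing a compatible pair $(v,d)$ into the input $s$ of a compatible pair $(u,c)$. If two inputs both come from $u$, or both from $v$, then the composition changes neither the subword they form nor the relative position of their holes.

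Let $i$ come from $v$ and $j$ from $u$. A subsequence $ij$, $ji$, $iji$ or $jij$ of $w$ gives a subsequence $sj$, $js$, $sjs$ or $jsj$ of $u$, respectively. Also $e_i\subset c_s$ and $e_j=c_j$. So if one of $c_s,c_j$ is below the other, the same holds for $e_i,e_j$; this gives {\bf C1}. If one of $e_i,e_j$ is to the left of the other, the same holds for $c_s,c_j$; this gives {\bf C2}.
\end{proof}

Pairing the unary words with the unit disc, we get a functor from $\Delta$ to the unary operations of $\cE$. We may therefore apply chains and condensation to the projections $\op\leftarrow\cE\to\hSC$.

On the left, $C_*(\op)=\gf[\op]$ condenses to $\La$. On the right, $\Delta$ acts by unit discs, so all the simplicial and cosimplicial objects are constant. The augmentation identifies $\operatorname{colim}_\Delta\cS^\bul$ with $\gf$. Hence $M\otimes_\Delta\cS^\bul=M=\hom_\Delta(\cS^\bul,M)$ for constant $M$, and (\ref{comp}) becomes the composition of $C_*(\SC)$. Thus $|C_*(\hSC)|=C_*(\SC)$, and we have maps of 2-colored DG operads
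\begin{equation}\label{span}
\La\stackrel{\rho_1}{\longleftarrow}|C_*(\cE)|\stackrel{\rho_2}{\longrightarrow}C_*(\SC)\,.
\end{equation}

\begin{Theorem}\label{compare}
Both maps in (\ref{span}) are quasi-isomorphisms.
\end{Theorem}

\section{Proof of Theorem \ref{compare}}\label{sec-proof1}

Fix $k$, $N$ and an output color $t$. Let $X=\SC(k,N)$ if $t=\fa$, and $X=\SC(k)$ if $t\in\nat$. For a word $w$, let $X_w\subset X$ be the set of configurations compatible with $w$. A degeneracy of $w$ does not change $X_w$, and a face can only enlarge it.

Call a word {\it reduced} if it is nondegenerate, that is, if no two equal letters are adjacent. There are finitely many reduced words with our $k,N,t$. Indeed, two given letters are adjacent in at most two places, since $ijij$ is forbidden, and a bar has at most two neighbors.

The complex $L=\gf[\op]^t(k,N)$ has the reduced words as a basis, with $\deg w=\sum n_i$. Its differential is the signed sum of the faces, non-reduced words being set to zero. Its augmentation $\ve:L\to\gf$ sends every word of degree $0$ to $1$. In these terms $C_*(\cE)^t(k,N)$ is the subcomplex
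$$
T=\bigoplus_{w\ \mathrm{reduced}}w\otimes C_*(X_w)\ \subset\ L\otimes C_*(X)\,,
$$
and the projections induce the maps
\begin{equation}\label{level}
L\xleftarrow{\ 1\otimes\ve\ }T\xrightarrow{\ \ve\otimes1\ }C_*(X)\,.
\end{equation}
For $t=\fa$ these are the components of (\ref{span}) with open output. The other components are obtained from the cases $t\in\nat$ by applying $\hom_\Delta(\cS^\bul,-)$. By Lemma \ref{tot}, it is enough to show that both maps (\ref{level}) are quasi-isomorphisms.

For $c\in X$, let $L_c\subset L$ be the subcomplex spanned by the reduced words compatible with $c$. We need two facts, which are proved at the end of the section.

\begin{Proposition}\label{prop-X}
For every word $w$, the set $X_w$ is open in $X$ and contractible.
\end{Proposition}

\begin{Proposition}\label{prop-L}
For every $c\in X$, the map $\ve:L_c\to\gf$ is a quasi-isomorphism.
\end{Proposition}

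Filter $T$ and $L$ by $\deg w$. The associated graded map of $1\otimes\ve$ is a sum of shifts of the augmentations $C_*(X_w)\to\gf$. So $1\otimes\ve$ is a quasi-isomorphism by Proposition \ref{prop-X}.

To treat $\ve\otimes1$, list the finitely many distinct subcomplexes of the form $L_c$ as $K_1,\dots,K_l$, in order of non-increasing dimension. Put
$$
V_p=\bigl\{c\in X\ :\ L_c\in\{K_1,\dots,K_p\}\bigr\},\qquad \emptyset=V_0\subset V_1\subset\dots\subset V_l=X\,.
$$
Since the sets $X_w$ are open, $L_{c'}\supset L_c$ for all $c'$ near $c$. Then $L_{c'}$ either equals $L_c$ or comes earlier in the list. Hence each $V_p$ is open.

Filter $C_*(X)$ by the subcomplexes $C_*(V_p)$, and $T$ by the subcomplexes $\bigoplus_w w\otimes C_*(X_w\cap V_p)$. The $p$-th graded piece of $T$ is
$$
\operatorname{gr}_pT=\bigoplus_w w\otimes C_*(X_w\cap V_p,\,X_w\cap V_{p-1})\,.
$$
If $w\notin K_p$, then $X_w$ misses $V_p\setminus V_{p-1}$ and the summand of $w$ is zero. If $w\in K_p$, then $X_w$ contains $V_p\setminus V_{p-1}$. In this case the open sets $X_w\cap V_p$ and $V_{p-1}$ cover $V_p$, and
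$$
C_*(X_w\cap V_p,\,X_w\cap V_{p-1})\to C_*(V_p,V_{p-1})
$$
is a quasi-isomorphism by excision. Thus $\operatorname{gr}_p(\ve\otimes 1)$ factors as
$$
\operatorname{gr}_pT\longrightarrow K_p\otimes C_*(V_p,V_{p-1})\longrightarrow C_*(V_p,V_{p-1})\,.
$$
The first arrow is a quasi-isomorphism, as we see by filtering by $\deg w$ again. The second is a quasi-isomorphism by Proposition \ref{prop-L}. So Theorem \ref{compare} follows from the two propositions.

\subsection{Proof of Proposition \ref{prop-X}}
The condition ``$c_i$ is below $c_j$'' is open in $X$. The condition ``$c_i$ is to the left of $c_j$'' is closed in $X$, since it can be written as ``$c_i$ and $c_j$ are level and $x_i\le x_j$''. Therefore $X_w$ is open.

Let $Y_w$ be defined like $X_w$, but with the holes lying anywhere in the plane (in the closed upper half-plane if $t=\fa$). Dividing all coordinates and radii by
$$
\max\Bigl(1,\ \max_i\bigl(r_i+\sqrt{x_i^2+y_i^2}\,\bigr)\Bigr)
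$$
retracts $Y_w$ onto $X_w$. A retract of a contractible space is contractible, so it suffices to contract $Y_w$.

Number the inputs $1,\dots,m$ in the order of their last occurrences in $w$. A subsequence $jij$ then forces $i<j$, since $jiji$ is forbidden. It also forces $c_j$ to be a disc. The conditions on the heights and radii alone, including {\bf C1}, are:

--- $r_i>0$ for all $i$;

--- if $t=\fa$, then $y_i=0$ for half-discs and $y_i\ge r_i$ for discs;

--- $y_i+r_i<y_j-r_j$ whenever $w$ has the subsequence $jij$.

\noindent
They define a convex set $B$ of pairs $(y,r)$. It is not empty: take all $r_i=1$, and $y_i=3i$ for the discs.

Fix $(y,r)\in B$. This determines which pairs of holes are level. The other pairs are disjoint and put no condition on $x$. If $i<j$ is a level pair, then $w$ has the subsequence $ij$. It has no subsequence $ji$, which would extend to $jij$ and contradict {\bf C1}. So disjointness and {\bf C2} together say exactly that
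$$
x_j-x_i>\delta_{ij}(y,r)\qquad\text{for all level pairs } i<j\,,
$$
where $\delta_{ij}(y,r)\in[0,r_i+r_j]$ is the horizontal offset at which the two holes touch. These conditions are convex in $x$, and they hold for
$$
x^0_i(r)=2i\,(r_1+\dots+r_m)\,.
$$
Hence $\bigl((1-\tau)x+\tau x^0(r),\,y,\,r\bigr)$, $0\le\tau\le1$, is a deformation retraction of $Y_w$ onto a copy of the convex set $B$. \qed

\subsection{Proof of Proposition \ref{prop-L}}
It is enough to consider $t=\fa$. Indeed, if $t=n\in\nat$, put a small copy of $c$ in the interior of the unit half-disc and add $n$ half-discs below all its discs. Replace the bars, from left to right, by the letters of these half-discs. Any two half-discs are level, so {\bf C2} keeps the new letters in their order, and they are subject to no other condition. Thus $L_c$ is unchanged.

We now argue by induction on the number of holes. If there are none, then $L_c=\gf$ is spanned by the empty word. Otherwise choose a hole $c_s$ whose top point is lowest, and let $c'$ be $c$ without this hole.

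No hole is below $c_s$. So, by {\bf C1}, the letter $s$ occurs just once in each reduced word compatible with $c$. Erasing $s$ commutes with the faces and degeneracies in the other letters, and therefore defines a chain map
$$
f:L_c\to L_{c'},\qquad \ve f=\ve\,.
$$
It remains to show that $f$ is a quasi-isomorphism.

Let $I$ and $J$ be the sets of inputs whose holes are to the left and to the right of $c_s$, respectively. All these holes meet the horizontal line through the top of $c_s$. So each hole from $I$ is to the left of each hole from $J$. By {\bf C2}, a reduced word $u$ compatible with $c'$ has the form
$$
u=u'\,j_1\cdots j_m\,u'',\qquad m\ge0\,,
$$
where $u'$ ends with the last occurrence of a letter from $I$ and $u''$ begins with the first occurrence of a letter from $J$. (We take $u'$ empty if $I$ is empty, and likewise for $u''$.) The holes of $j_1,\dots,j_m$ lie above $c_s$. In particular they are discs, so these letters may be repeated.

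Say that a basis word of $L_c$ {\it lies over} $u$ if it becomes $u$ when we erase $s$ and merge its two neighbors, should they be equal. The only condition on the position of $s$ is that it follow all letters from $I$ and precede all letters from $J$. So the words over $u$ are exactly
\begin{align*}
v_p&=u'\,j_1\cdots j_p\ s\ j_{p+1}\cdots j_m\,u'', && 0\le p\le m\,,\\
e_p&=u'\,j_1\cdots j_p\ s\ j_p\cdots j_m\,u'', && 1\le p\le m\,.
\end{align*}
We have $f(v_p)=u$ and $f(e_p)=0$.

Erasing a neighbor of $s$ in $e_p$ gives $v_{p-1}$ or $v_p$. These are consecutive faces in the letter $j_p$, so they come with opposite signs. Every other reduced face of $e_p$ or $v_p$ lies over a word of smaller degree than $u$. Filter $L_c$ and $L_{c'}$ by $\deg u$. In the associated graded complex of $L_c$, the words over $u$ span a direct summand with
$$
\pa e_p=\pm(v_p-v_{p-1}),\qquad \pa v_p=0\,.
$$
Up to a shift, this is the cellular chain complex of a segment with $m+1$ vertices, and $f$ is its augmentation onto $\gf\,u$. Hence $f$ is a quasi-isomorphism. This proves Proposition \ref{prop-L}, and with it Theorem \ref{compare}. \qed

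\section{Proof of Theorem \ref{main}}\label{sec-proof2}

The first assertion follows from Theorem \ref{compare}. For the second, we follow the operations of Proposition \ref{HH} through the isomorphism $H_*(\La)\cong H_*(\SC)$ given by (\ref{span}).

\subsection{Operations with values in $A$}
Let $w$ be a word of degree $0$ with output $\fa$, and choose $c\in X_w$. Then $w\otimes c$ is a cycle of $T$ which projects to $w$ and to $c$. So the class of the point $c$ acts as $w$ does. By {\bf C2}, the half-discs of $c$ stand in the order of the open letters of $w$.

For $w=a_1a_2$ we find that the class of two half-discs, in their natural order, acts by the product of $A$. The empty word gives the unit. For $w=1\,a_1$ we find that the class of a point of $\SC(1,1)$ sends $(P,a)$ to $Pa$ if $P\in C^0(A,A)=A$, and to zero if $P$ is an $n$-cochain with $n>0$. This is the required module structure.

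\subsection{Operations with values in cochains}
We first represent the cup product and the bracket by cycles $\mu,\lambda\in\La(2)$ of degrees $0$ and $1$. Set
\begin{align*}
\mu_n&=\sum_{0\le p\le n}\pm\,P_1(b_1,\dots,b_p)\,P_2(b_{p+1},\dots,b_n)\,,\\
\lambda_n&=\sum_{\{i,j\}=\{1,2\}}\ \sum_{0\le p\le q\le n}\pm\,P_i\bigl(b_1,\dots,b_p,P_j(b_{p+1},\dots,b_q),b_{q+1},\dots,b_n\bigr)\,,
\end{align*}
where the outer sum runs over both orders of $i,j$. Erasing a bar makes any of these words non-reduced, so the formulas define elements of $\La(2)$. We take the signs for which $\mu$ and $\lambda$ act as the cup product and the Gerstenhaber bracket.

These two operations are chain maps for every $A$ by \cite{Ger}, so $\pa\mu$ and $\pa\lambda$ always act by zero. They are therefore zero, because $\La(2)$ acts faithfully for a suitable $A$. Namely, let $A$ have as a basis all expressions without empty arguments in $b_1,b_2,\dots$ and $P_1,P_2$, with repetitions and all arities allowed. The product is concatenation. In each arity, formal application of $P_i$ is a normalized cochain if we declare it zero when an argument is empty. Evaluating $f\in\La(2)$ on these cochains and on $b_1,\dots,b_n$ recovers every coefficient of $f_n$ up to sign.

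Taking components with $n=0$ gives a commutative diagram
$$
\begin{CD}
\La(k) @<<< |C_*(\cE)|(k) @>>> C_*(\SC(k))\\
@VVV @VVV @|\\
L @<<< T @>>> C_*(\SC(k))
\end{CD}
$$
whose bottom row is (\ref{level}) for $t=0$. The horizontal maps are quasi-isomorphisms. So the class which corresponds to a cycle $f\in\La(k)$ is found by lifting $f_0$ to a cycle of $T$ and applying $\ve\otimes1$.

We have $\mu_0=12$, which lifts to $12\otimes c$ for any $c\in X_{12}$. Thus the class of a point of $\SC(2)$ acts by the cup product. In the same way the point $\SC(0)$ gives the unit $1\in C^0(A,A)$.

Finally, $\lambda_0=\pm121\pm212$ is a cycle, and $\pa(121)=21-12=-\pa(212)$. Hence $\lambda_0=\pm(121+212)$. Let $c(\theta)$ consist of two discs of radius $1/3$, the first centered at $\frac12(\cos\theta,\sin\theta)$ and the second at the opposite point. Let $\gamma_1$ and $\gamma_2$ be the paths traced by $c(\theta)$ on $[\pi/2,3\pi/2]$ and on $[3\pi/2,5\pi/2]$. Then
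$$
c(\pi/2)\in X_{121},\qquad c(3\pi/2)\in X_{212},\qquad \gamma_1\subset X_{12},\qquad \gamma_2\subset X_{21}\,,
$$
and
$$
121\otimes c(\pi/2)+212\otimes c(3\pi/2)-12\otimes\gamma_1-21\otimes\gamma_2
$$
is a cycle of $T$ which lifts $121+212$. Its image $-(\gamma_1+\gamma_2)$ is one full turn of the two discs around each other. This is the generator of $H_1(\SC(2))$ which defines the bracket of an $H_*(\SC)$-algebra, the direction of the turn being the convention that fixes the sign of the bracket. So this generator acts by the Gerstenhaber bracket, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
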